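# Multidimensional Pattern Matching with Mismatches Revisited

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $d$-dimensional Pattern Matching with Mismatches, the input is a text array with $N$ cells, a pattern array with $M$ cells, and a threshold $k$. We must find every placement of the pattern that disagrees with the text in at most $k$ cells.

For $d=1$, time $\tilde O(N+kN/\sqrt M)$ suffices [Gawrychowski, Uznański; ICALP'18]. For square arrays in two dimensions, the best known bound of this kind is $\tilde O(N+k^{5/4}N/\sqrt M)$ [Ellert, Gawrychowski, Górkiewicz, Starikovskaya; SODA'25].

We close this gap. For every fixed $d\ge2$, we give a deterministic algorithm that runs in time $\tilde O(N+N\sqrt k\cdot(k/M)^{1/d})$. For $d=2$, this is exactly the one-dimensional bound. We further show that the bound is optimal for combinatorial algorithms in every dimension $d\ge 2$, up to subpolynomial factors, unless the combinatorial Boolean Matrix Multiplication conjecture fails. Our main structural step adapts the "cheapest piece" argument that Kociumaka, Nogler, and Wellnitz recently used to encode approximate occurrences.

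## 1 Introduction

Pattern Matching with Mismatches extends naturally from strings to images and volumes. The pattern $P$ is an $m_1\times\dots\times m_d$ array with $M$ cells, and the text $T$ is an $n_1\times\dots\times n_d$ array with $N$ cells. For a shift $q\in\mathbb Z^d$ that places $P$ inside $T$, write
$$h(q):=|\{x : P[x]\ne T[x+q]\}|.$$
Given $k\in[1..M]$, we wish to report all shifts with $h(q)\le k$, together with their distances. The alphabet is unrestricted.

For strings, a long line of work [Abr87, ALP04, CFP+16] led to the $\tilde O(N+kN/\sqrt M)$-time algorithm of Gawrychowski and Uznański [GU18], who also proved a matching conditional lower bound for combinatorial algorithms.

Arrays have proved harder. After early algorithms [KS87, RH91], Amir and Landau [AL91] obtained time $O(kN)$ for every fixed $d$. Abrahamson's method [Abr87] gives $\tilde O(N\sqrt M)$ regardless of $k$. More than thirty years later, Ellert, Gawrychowski, Górkiewicz, and Starikovskaya [EGGS25] achieved time $\tilde O((m^2+mk^{5/4})\cdot n^2/m^2)$ for an $m\times m$ pattern and an $n\times n$ text. To our knowledge, this is the state of the art. It leaves two questions open.

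1. **Are two dimensions as easy as one?** The bound of [GU18] would be near-linear up to $k=m$, whereas the bound of [EGGS25] is near-linear only up to $k=m^{4/5}$.
2. **What is the complexity for $d\ge3$?** The periodicity arguments of [EGGS25] are planar. In higher dimensions, we know of no near-linear algorithm beyond polylogarithmic $k$.

**Our Results.** We answer both questions.

**Main Theorem 1.** *For every fixed $d\ge2$, there is a deterministic algorithm that solves $d$-dimensional Pattern Matching with Mismatches in time*
$$\tilde O\big(N+N\sqrt k\cdot(k/M)^{1/d}\big).$$
*In particular, an $m\times m$ pattern and an $n\times n$ text take time $\tilde O((m^2+mk)\cdot n^2/m^2)$.*

The arrays need not be cubes, and the time is near-linear for all $k\le M^{2/(d+2)}$. Our algorithm is a near-linear-time reduction to one-dimensional instances. Hence, the answer to the first question does not depend on the current exponent for strings.

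**Corollary 1.1.** *Fix $\alpha\in(0,1/2]$. Pattern Matching with Mismatches can be solved in time $\tilde O(N+N(k^2/M)^\alpha)$ in two dimensions if and only if it can be solved in this time in one dimension.*

For $d\ge3$, the bound of Main Theorem 1 is larger than the one-dimensional bound. Our second theorem gives evidence that this is unavoidable.

**Main Theorem 2.** *Fix $d\ge2$, $\varepsilon>0$, and a real $\kappa$ with $2d/(d+2)<\kappa\le d$. Set $\gamma:=d-1+\kappa(1/2+1/d)$. Suppose that an algorithm lists the $k$-mismatch occurrences of a cube of side $m$ in a cube of side $2m$ in time $O(m^{\gamma-\varepsilon})$ whenever $k\le m^\kappa$.*

*Then, using this algorithm and no algebraic subroutine, one can multiply $\nu\times\nu$ Boolean matrices in time $O(\nu^{3-\varepsilon'})$ for some $\varepsilon'>0$.*

On these instances, Main Theorem 1 takes time $\tilde O(m^\gamma)$, and for smaller $\kappa$ it takes near-linear time. Thus, under the combinatorial Boolean Matrix Multiplication conjecture, no combinatorial algorithm is polynomially faster for any $\kappa$. As in [GU18], "combinatorial" is an informal term that allows the fast Fourier transform and excludes fast matrix multiplication.

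**Our Techniques.** Our starting point is an idea of Kociumaka, Nogler, and Wellnitz [KNW26], who encode the approximate occurrences of a string under edit distance. Following [KNW24], they study an *inference graph* that joins the positions paired by a few alignments. Once the components of this graph are periodic, a further alignment is needed only on a piece that spans a constant number of periods. Choosing the piece with the fewest errors divides the cost of that alignment by the number of periods. In [KNW26], this saves a logarithmic factor in the encoding size.

In an array, the same choice saves a polynomial factor. One approximate period splits a region of the text into lines of some length $L$, and at most $d-1$ further periods join these lines into grids. A single error of a further period may separate about $L$ lines from the rest of their grid. We therefore consult the further periods only on the *cheapest slice* across the lines, where they make $O(k/L)$ errors in total. The two factors cancel. As a result, the region is an exactly periodic array overwritten by $O(k)$ parallel monochromatic runs, and such runs can be handled with tools for strings.

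This argument needs free space around the region, which is missing near the boundary of the area covered by occurrences. We cut the pattern and the set of shifts into boxes that shrink toward this boundary, in the spirit of a Whitney decomposition [Whi34]. Only $\tilde O((M/V)^{1-1/d})$ of the resulting subproblems have volume $V$. This count produces the exponent $1/d$, and our lower bound places independent hard instances along the same boundary.

We also reuse several known ingredients. Filtering by approximate distances [Kar93], and extracting approximate periods from the surviving shifts, follows [CFP+16, GU18]. For $d=2$, choosing two short periods at a large angle and treating the periphery of the text separately are ideas of [EGGS25]. Our Lemma 3.6 extends the former to all dimensions.

## 2 Preliminaries

### Sets and Boxes

We write $[a..b]:=\{a,\dots,b\}$ and $[a..b):=\{a,\dots,b-1\}$. For $X,Z\subseteq\mathbb Z^d$, we set $Z\pm X:=\{z\pm x: z\in Z,\ x\in X\}$. A *box* is a product of $d$ non-empty integer intervals. Its *shape* is the vector of its side lengths.

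The dimension $d\ge2$ is a constant. The notation $\tilde O$ hides factors polylogarithmic in $N$, with exponents that may depend on $d$. We work on the word RAM, and every letter fits in a word.

### Arrays and Windows

An *array* assigns a letter to every cell of a box. The pattern $P$ lives on $\Pi:=\prod_i[0..m_i)$, and the text $T$ lives on $\prod_i[0..n_i)$, where $n_i\ge m_i$. A *shift* is a vector $q$ whose *window* $\Pi+q$ lies in the domain of $T$. For $Z\subseteq\Pi$, we set
$$h_Z(q):=|\{x\in Z: P[x]\ne T[x+q]\}|,$$
so that $h=h_\Pi$.

### Match Counting

A *partial string* of *length* $V$ and *sparsity* $K$ assigns letters to at most $K$ positions of an interval of $V$ integers. In the *Match Counting* problem, we receive two partial strings $f$ and $g$. For every offset $u$, we must count the positions $j$ at which $f[j]$ and $g[j+u]$ are both defined and equal.

## 3 Upper Bound: Proof Overview

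This section presents the structure of the proof of Main Theorem 1. Proofs not given here appear in Appendices A and B.

We assume that every shift $q$ satisfies $0\le q_i\le m_i/2$ for all $i$. In particular, $N=O(M)$. Our goal is then time $\tilde O(M+M^{1-1/d}k^{1/2+1/d})$. Appendix B.4 removes the assumption by splitting the text into blocks.

### 3.1 Recap: What Carries Over from Earlier Algorithms

We first discard the shifts whose distance is clearly too large.

**Lemma 3.1** (after [Kar93]). *In time $\tilde O(M)$, we can compute a set $Q$ of shifts with*
$$\{q: h(q)\le k\}\subseteq Q\subseteq\{q: h(q)\le 2k\}.$$

We call the elements of $Q$ *candidates*, and we compute $h(q)$ exactly for each of them. The difference of any two candidates is an approximate period in the window of every candidate.

**Lemma 3.2.** *Let $q,q',q^*\in Q$ and $\varphi:=q-q'$. At most $8k$ cells $y$ satisfy both $\{y,y+\varphi\}\subseteq\Pi+q^*$ and $T[y]\ne T[y+\varphi]$.*

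*Proof.* For such a cell, set $x:=y-q^*$ and consider the letters
$$T[x+q^*],\quad P[x],\quad T[x+q]=T[x+\varphi+q'],\quad P[x+\varphi],\quad T[x+\varphi+q^*].$$
The first and last letters differ, so one of the four consecutive pairs differs. Each pair is compared by a fixed candidate, and hence differs for at most $2k$ values of $x$. ∎

The only step of our algorithm that takes more than near-linear time is the following standard one.

**Lemma 3.3** (after [Abr87, GU18]). *Match Counting with length $V$ and sparsity $K$ can be solved in time $\tilde O(V+K\sqrt V)$.*

In one dimension, two candidate windows cover all the others, so Lemma 3.2 describes the entire relevant text. In higher dimensions, the union of the candidate windows may have a staircase boundary, and the text near that boundary may be far from periodic. The algorithm of [EGGS25] treats a band along the boundary separately, and balancing the width of this band gives the term $mk^{5/4}$.

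### 3.2 Toward a Faster Algorithm

We fix the constants $\rho:=2d\cdot3^d$ and $\mu:=d\rho$.

#### Safe Tasks

We split the computation into subproblems that lie well inside a single candidate window.

**Definition 3.4.** A *task* is a pair of boxes $(Z,X)$ such that $Z\subseteq\Pi$, $X\cap Q\ne\emptyset$, and no side of $Z$ is longer than the corresponding side of $X$. Its *volume* is $|X|$. To *solve* the task is to compute $h_Z(q)$ for all $q\in X\cap Q$.

If $X$ has shape $s$, the *surroundings* of the task are
$$R(Z,X):=Z+X+\prod_{i}\,[-\mu(s_i-1)\,..\,\mu(s_i-1)].$$
The task is *safe* if $R(Z,X)$ lies in the window of some candidate. This candidate need not belong to $X$.

**Lemma 3.5.** *In time $\tilde O(M)$, we can compute a family of safe tasks with the following properties.*

1. *For every $q\in Q$, the boxes $Z$ of the tasks $(Z,X)$ with $q\in X$ partition $\Pi$.*
2. *Every volume is a power of two that is at most $M$. The number of tasks of volume $V$ is $\tilde O((M/V)^{1-1/d})$.*

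#### The Inference Graph of a Task

Fix a safe task $(Z,X)$. Let $s$ be the shape of $X$, and write
$$V:=|X|,\qquad Q_X:=Q\cap X,\qquad Y:=Z+X,\qquad R:=R(Z,X).$$
We have $|R|=O(V)$. If $|Q_X|=1$, we solve the task directly in time $O(V)$, so assume $|Q_X|\ge2$.

We measure lengths relative to $X$. Let $H$ be the space of real vectors $v$ with $v_i=0$ whenever $s_i=1$, equipped with the Euclidean norm
$$\|v\|^2:=\sum_{i:\,s_i>1}\big(v_i/(s_i-1)\big)^2.$$
Differences of cells of $X$ lie in $H$ and have norm at most $\sqrt d$. Differences of cells of $Y$ lie in $H$ and have norm at most $2\sqrt d$. Adding an integer vector of $H$ of norm at most $\mu$ to a cell of $Y$ gives a cell of $R$.

Many candidates force short periods that point in well-separated directions.

**Lemma 3.6.** *In time $\tilde O(V)$, we can find linearly independent vectors $\varphi_1,\dots,\varphi_r\in Q_X-Q_X$, where $1\le r\le d$, whose norms $\lambda_1\le\dots\le\lambda_r$ satisfy the following.*

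1. *If $v=\sum_i t_i\varphi_i$, then $|t_i|\lambda_i\le3^d\|v\|$ for every $i$.*
2. *We have $|Q_X|\le\prod_{i=1}^r(\rho/\lambda_i)$.*

A *class* is a coset in $\mathbb Z^d$ of the lattice generated by $\varphi_1,\dots,\varphi_r$. The next definition is our counterpart of the inference graph of [KNW24, KNW26].

**Definition 3.7.** For every class $C$ that meets $Y$, fix a cell $y_C\in C\cap Y$. The *grid* of $C$ is
$$G_C:=\Big\{y_C+\sum_i t_i\varphi_i \;:\; t_i\in\mathbb Z,\ |t_i|\le\rho/\lambda_i\Big\}.$$
Its side lengths $L_i:=2\lfloor\rho/\lambda_i\rfloor+1$ satisfy $L_1\ge\dots\ge L_r$.

The vertices of the *inference graph* are the cells of all grids. Two cells $y$ and $y+\varphi_i$ of the same grid are joined by an edge of *direction* $i$. This edge is *red* if $T[y]\ne T[y+\varphi_i]$.

**Lemma 3.8.** *The following hold.*

1. *Every grid satisfies $C\cap Y\subseteq G_C\subseteq R$.*
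2. *Only $O(V/|Q_X|)$ classes meet $Y$.*
3. *The inference graph has at most $8dk$ red edges.*

*Proof.* Write a cell of $C\cap Y$ as $y_C+\sum_it_i\varphi_i$. Lemma 3.6(1) gives $|t_i|\lambda_i\le3^d\cdot2\sqrt d\le\rho$, so the cell lies in $G_C$. Every cell of $G_C$ is within distance $r\rho\le\mu$ of $y_C$, so it lies in $R$.

The grids are disjoint subsets of $R$. By Lemma 3.6(2), each has $\prod_iL_i\ge\prod_i(\rho/\lambda_i)\ge|Q_X|$ cells. This proves the second claim.

Since $R$ lies in a candidate window, Lemma 3.2 allows at most $8k$ red edges in each direction. ∎

#### The Cheapest Slice

A *line* of a grid consists of the cells with fixed $t_2,\dots,t_r$. A *slice* consists of the cells with fixed $t_1$, so it meets every line exactly once. A *run* is a maximal sequence of consecutive cells of a line that carry the same letter.

**Lemma 3.9.** *If a grid has $b$ red edges, then there is a letter $c$ such that at most $3b$ runs of the grid carry a letter other than $c$.*

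*Proof.* The grid has $L_1$ disjoint slices. Let $S$ be a slice that contains the fewest red edges. It contains at most $b/L_1$ of them.

Connect each ordered pair of cells $(x,x')\in S^2$ by the shortest path that corrects the coordinates $t_2,\dots,t_r$ in this order; this is the usual canonical-path argument [JS89]. Suppose that this path uses a given edge of direction $i$. The edge determines coordinates $2,\dots,i-1$ of $x'$ and coordinates $i+1,\dots,r$ of $x$. Hence, at most $|S|\cdot L_i\le|S|\cdot L_1$ pairs use the edge.

If $T[x]\ne T[x']$, then the path uses a red edge. The number of such pairs is therefore at most
$$(b/L_1)\cdot|S|\cdot L_1=b\,|S|.$$
Consequently, some cell $x\in S$ differs in its letter from at most $b$ cells of $S$. Set $c:=T[x]$. (For $r=1$, the slice is a single cell and this conclusion is immediate.)

A line without red edges is a single run, and its letter appears in $S$. At most $b$ such lines carry a letter other than $c$. A line with $j\ge1$ red edges has $j+1\le2j$ runs, so these lines contribute at most $2b$ runs in total. ∎

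#### Solving a Task

By Lemmas 3.8 and 3.9, the text on $Y$ consists of a *background* that is constant on each class, together with $O(k)$ exceptional runs. The same holds for the pattern on $Z$, which differs from a part of the text in at most $2k$ cells.

All terms that involve a background can be evaluated one class at a time. By Lemma 3.8(2), there are only $O(V)$ pairs of a candidate and a class. It remains to compare the exceptional runs with each other. They are all parallel to $\varphi_1$, so a discrete derivative reduces them to $O(k)$ points.

**Lemma 3.10.** *A safe task of volume $V$ can be solved in time $\tilde O(V)$, plus the time for at most $16$ instances of Match Counting with length $O(V)$ and sparsity $O(\min(k,V))$.*

By Lemmas 3.3, 3.5, and 3.10, the tasks of volume $V$ take total time
$$\tilde O\Big((M/V)^{1-1/d}\cdot\big(V+\min(k,V)\sqrt V\big)\Big).\tag{1}$$
The second term is maximized at $V=k$, where it equals $M^{1-1/d}k^{1/2+1/d}$.

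## 4 Lower Bound

We start from Indyk's reduction from Boolean matrix multiplication to text-to-pattern Hamming distances (see [GU18]). We place many copies of it along a diagonal hyperplane, so that each relevant window contains exactly one copy.

*Proof of Main Theorem 2.* For an integer $b\ge1$, set
$$s:=\lceil(2b^2)^{1/d}\rceil,\qquad g:=\lceil(2s)^{d/\kappa-1}\rceil,\qquad m:=3dgs,\qquad k:=(2s)^d-1.$$
Then $m=\Theta(s^{d/\kappa})$ and $k\le m^\kappa$. We show that one instance multiplies a $b\times b$ Boolean matrix $U$ by $J:=g^{d-1}$ such matrices $W^a$, indexed by $a\in[0..g)^{d-1}$.

**Strings.** The alphabet consists of $[0..b)$ and three further letters $\#_1$, $\#_2$, and $\diamond$. We define sequences $\bar P$ and $\bar T_a$ on the non-negative integers. For $i,j,t\in[0..b)$, set
$$\bar P[(b-1-i)b+t]:=t\ \text{ if }U_{it}=1,\qquad \bar T_a[(b-1)b+j(b+1)+t]:=t\ \text{ if }W^a_{tj}=1.$$
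All other positions of $\bar P$ hold $\#_1$, and all other positions of $\bar T_a$ hold $\#_2$.

The entries for $U_{it}$ and $W^a_{tj}$ are aligned at offset $u_{ij}:=ib+j(b+1)$, and $0\le u_{ij}<2b^2\le s^d$. These offsets are distinct because $u_{ij}\bmod b=j$. Hence, offset $u_{ij}$ produces a match if and only if $(UW^a)_{ij}=1$.

**Arrays.** The linear map $\pi(x):=\sum_lx_ls^{l-1}$ is a bijection from $[0..s)^d$ to $[0..s^d)$. Write $\mathbf s:=(s,\dots,s)$ and
$$o_a:=3s\cdot\Big(a_1,\dots,a_{d-1},\ (d-1)(g-1)-\sum_la_l\Big).$$
The pattern has side $m$ and contains one gadget. The text has side $2m$ and contains one gadget for each $a$:
$$P[\mathbf s+x]:=\bar P[\pi(x)]\ \text{ for }x\in[0..s)^d,\qquad T[o_a+\mathbf s+y]:=\bar T_a[\pi(y)]\ \text{ for }y\in[0..2s)^d.$$
The text gadgets are disjoint and fit inside the text. All other cells of both arrays hold $\diamond$.

**Correctness.** Consider the shift $q:=o_a+v$ for some $v\in[0..s)^d$. Its window contains all of gadget $a$, and the pattern gadget lands inside gadget $a$.

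The vectors $o_{a'}$ all have the same coordinate sum. So, for $a'\ne a$, some coordinate of $o_{a'}$ is smaller than that of $o_a$ by at least $3s$. In this coordinate, gadget $a'$ ends before the window begins.

It follows that $h(q)$ equals $(2s)^d$ minus the number of matches between $\bar P$ and $\bar T_a$ at offset $\pi(v)$. For $\pi(v)=u_{ij}$, we obtain $h(q)\le k$ if and only if $(UW^a)_{ij}=1$.

**Running time.** Let $\nu:=Jb$, and split two $\nu\times\nu$ matrices into blocks of size $b\times b$. Their product needs $J^2$ instances, each multiplying one block of the first matrix by one block row of the second. Building an instance and processing its output takes time $O(m^d)$. Moreover,
$$Jb^3=\Theta\big((m/s)^{d-1}s^{3d/2}\big)=\Theta(m^\gamma),$$
and $\gamma>d$ because $\kappa>2d/(d+2)$.

With $\delta:=\min(\varepsilon,\gamma-d)$, the total time is $O(J^2m^{\gamma-\delta})=O(\nu^3m^{-\delta})$. Since $\nu=O(m^d)$, this is $O(\nu^{3-\delta/d})$. Consecutive values of $b$ give values of $\nu$ within a constant factor of each other, so padding covers all matrix sizes. ∎

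## A Additional Preliminaries

### Linearization and Correlations

For a shape $s$, define the linear map
$$\iota_s(v):=\sum_iv_i\prod_{j<i}(2s_j).$$
On any box whose sides are at most $2s_1,\dots,2s_d$, this map is injective, and its image lies in an interval of length $2^d\prod_is_i$.

Let $f$ and $g$ be 0/1 arrays on boxes whose sides are at most $s_1,\dots,s_d$, extended by zeros. Their *correlation* is the function $q\mapsto\sum_xf[x]\,g[x+q]$. After applying $\iota_s$, it is a single product of polynomials. It can thus be computed in time $\tilde O(\prod_is_i)$ [FP74].

### Range Counting

A set of $p$ points in $\mathbb Z^d$ can be preprocessed deterministically in time $\tilde O(p)$ so that the number of points in any query box is returned in time $\tilde O(1)$ [Ben80].

### Proofs of the Standard Lemmas

*Proof of Lemma 3.1.* By sorting, rename the letters to integers in $[0..\sigma)$, where $2\le\sigma=O(M)$. Take the first $2\lceil\log_2\sigma\rceil$ primes. For each such prime $p$, reduce all letters modulo $p$, and compute the distance at every shift with $p=\tilde O(1)$ correlations. Let $\tilde h(q)$ be the average of these distances over the primes.

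Two distinct letters are congruent modulo at most half of the primes. Hence, $h(q)/2\le\tilde h(q)\le h(q)$, and we return $Q:=\{q:\tilde h(q)\le k\}$. ∎

*Proof of Lemma 3.3.* Consider a letter with $t$ occurrences in the two strings together. If $t\le\sqrt V$, enumerate its matching pairs in time $O(t^2)$. Otherwise, use one correlation, in time $\tilde O(V)$. Both costs are $\tilde O(t\sqrt V)$, and the values $t$ sum to at most $2K$. ∎

## B Full Proof

Until Appendix B.4, we keep the assumption $0\le q_i\le m_i/2$ from Section 3.

### B.1 Covering the Candidates with Safe Tasks

*Proof of Lemma 3.5.* **Cutting the pattern.** An interval $[a..a+\ell)$ is *dyadic* if $\ell$ is a power of two that divides $a$. For direction $i$, call such an interval *deep* if it remains inside $[0..m_i)$ when extended by $(\mu+1)(\ell-1)$ on both sides.

Every singleton in $[0..m_i)$ is deep, so the maximal deep intervals partition $[0..m_i)$. A maximal deep interval of length $\ell$ has a dyadic parent that is not deep. It therefore lies within distance $O(\ell)$ of an end of $[0..m_i)$, and there are $O(1)$ such intervals of each length.

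The products of these intervals partition $\Pi$ into $\tilde O(1)$ boxes. We treat each such box $Z$ separately. Let $z$ be its shape.

**Cutting the shifts.** We define shapes $s^0,s^1,\dots,s^t$, starting with $s^0:=z$. Given the current shape $s$, choose a direction $i$ that maximizes $m_i/s_i$. If $m_i/s_i\le8(\mu+1)$, stop. Otherwise, double $s_i$ to obtain the next shape.

All side lengths are powers of two and satisfy $s_i\le m_i$. Thus, the shapes have distinct volumes, each a power of two that is at most $M$.

A *level-$j$ box* is a box $\prod_i[a_is^j_i..(a_i+1)s^j_i)$, with integers $a_i$, that meets $Q$. For $j<t$, it lies in a unique level-$(j+1)$ box, its *parent*. Call a box $X$ safe if the task $(Z,X)$ is safe. We *select* each safe box that lies in no safe box of a higher level, and we output the corresponding task.

Every level-$0$ box $X$ is safe. Indeed, take $q\in X\cap Q$. Then $R(Z,X)-q$ lies in the extension of $Z$ by $(\mu+1)(z_i-1)$ on both sides in each direction $i$. This extension lies in $\Pi$ because the intervals of $Z$ are deep.

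Hence, the selected boxes cover $Q$. They are disjoint by maximality, which proves property 1.

**Counting the tasks.** There are $O(1)$ boxes of level $t$. Consider a level $j<t$ with shape $s$ and volume $V$, and let $i$ be the direction that is doubled next. Group the level-$j$ boxes into *rows* that agree in all coordinates other than $i$.

Since $i$ maximizes $m_i/s_i$, we have $m_i/s_i\ge(M/V)^{1/d}$. The number of rows is therefore at most
$$\prod_{l\ne i}\lceil m_l/s_l\rceil\le2^d\cdot\frac{M/V}{m_i/s_i}\le2^d(M/V)^{1-1/d}.$$
For property 2, it remains to show that every row contains $O(1)$ selected boxes.

Fix a row. The surroundings of its boxes, and those of their parents, all have the same projection onto the coordinates other than $i$. Let $Q'$ be the set of candidates whose windows cover this projection. If $Q'$ is empty, the row has no safe box.

Otherwise, let $x^-$ and $x^+$ be the smallest and largest values of $q_i$ over $q\in Q'$, and set $I:=[x^-..x^++m_i)$. We have $x^+-x^-\le m_i/2$. Hence, every subinterval of $I$ of length at most $m_i/2$ lies in $[x^-..x^-+m_i)$ or in $[x^+..x^++m_i)$.

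Let $X$ be a selected box of the row, and let $I'$ be the projection onto direction $i$ of the surroundings of its parent. Then
$$|I'|=z_i+2s_i-1+2\mu(2s_i-1)\le(4\mu+3)s_i\le m_i/2.$$
Since $X$ is safe, $I'$ meets $I$. Since the parent is not safe, $I'$ is not contained in $I$. So $I'$ contains $x^--1$ or $x^++m_i$.

The intervals $I'$ of different parents have length $O(s_i)$ and are translates of each other by non-zero multiples of $2s_i$. Only $O(1)$ of them contain one of these two points, and each parent has at most two children.

**Running time.** The shifts whose windows contain a given box form a box. Testing safety is thus one range counting query on $Q$. We perform $\tilde O(M)$ tests in total. ∎

### B.2 Selecting the Periods

*Proof of Lemma 3.6.* One correlation yields the set $Q_X-Q_X$, which has $O(V)$ elements.

We choose the vectors greedily. Let $S_i$ be the real span of $\varphi_1,\dots,\varphi_i$, with $S_0:=\{0\}$. A non-zero vector $v\in Q_X-Q_X$ is *eligible in step $i$* if
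$$\operatorname{dist}(v,S_{i-1})\ge\|v\|/2.$$
In step $i$, we let $\varphi_i$ be a shortest eligible vector. If there is none, we stop and set $r:=i-1$.

All non-zero differences are eligible in step $1$, so $r\ge1$. The chosen vectors are linearly independent, so $r\le d$. A vector eligible in step $i+1$ is also eligible in step $i$, so $\lambda_i\le\lambda_{i+1}$. Squared norms and squared distances are rationals with $O(\log N)$ bits, so the selection takes time $\tilde O(V)$.

**Property 1.** Let $v_i:=\sum_{j\le i}t_j\varphi_j$, so that $v_r=v$. We have
$$\|v_i\|\ge\operatorname{dist}(v_i,S_{i-1})=|t_i|\operatorname{dist}(\varphi_i,S_{i-1})\ge|t_i|\lambda_i/2.$$
It follows that $\|v_{i-1}\|\le\|v_i\|+|t_i|\lambda_i\le3\|v_i\|$. Therefore, $|t_i|\lambda_i\le2\cdot3^{r-i}\|v\|\le3^d\|v\|$.

**Property 2.** Choose orthonormal vectors $u_1,\dots,u_r$ such that $u_1,\dots,u_i$ span $S_i$ for every $i$. Fix $q_0\in Q_X$.

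For each $i$, the values $\langle q-q_0,u_i\rangle$ with $q\in Q_X$ lie in an interval of length $\sqrt d$. Cover this interval with disjoint half-open buckets of length $\lambda_i/(2\sqrt d)$. Since $\lambda_i\le\sqrt d$, we need at most $2d/\lambda_i+1\le\rho/\lambda_i$ buckets. It suffices to show that no two distinct candidates share their buckets for all $i$.

Suppose that two do, and let $v\ne0$ be their difference. Then $|\langle v,u_i\rangle|<\lambda_i/(2\sqrt d)$ for all $i$. We have $\lambda_1\le\|v\|$, so there is a largest $j\le r$ with $\lambda_j\le\|v\|$. The projection of $v$ onto $S_j$ has norm less than $\sqrt j\cdot\lambda_j/(2\sqrt d)\le\|v\|/2$.

On the other hand, $v$ is not eligible in step $j+1$. For $j<r$, this holds because $\|v\|<\lambda_{j+1}$. For $j=r$, it holds because the selection stopped. Hence, $\operatorname{dist}(v,S_j)<\|v\|/2$. The triangle inequality now gives $\|v\|<\|v\|$, a contradiction. ∎

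### B.3 Reducing a Safe Task to Match Counting

*Proof of Lemma 3.10.* We use the notation of Section 3.2 and assume $|Q_X|\ge2$. We first compute the vectors of Lemma 3.6.

To identify classes, fix rational linear forms $\tau_1,\dots,\tau_r$ with $\tau_i(\varphi_i)=1$ and $\tau_i(\varphi_j)=0$ for $j\ne i$. The map $y\mapsto y-\sum_i\lfloor\tau_i(y)\rfloor\varphi_i$ takes the same value on two cells exactly when they lie in the same class.

**The backgrounds.** For an array on a box, a *run* is a maximal progression with difference $\varphi_1$ that lies in the box and carries a single letter. The box $Y$ is convex and, by Lemma 3.8(1), covered by the grids. Hence, the runs of $T$ on $Y$ are exactly the non-empty intersections of $Y$ with the runs of the grids.

For each class that meets $Y$, choose a letter carried by the largest number of its runs in $Y$. Let $B$ be the array on $Y$ that gives each cell the letter chosen for its class. We compute $B$ by sorting, in time $\tilde O(V)$.

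Call a run of $T$ on $Y$ *exceptional* if its letter differs from that of $B$. In every class, our choice leaves no more exceptional runs than the letter from Lemma 3.9 would. By Lemma 3.8(3), there are at most $24dk$ exceptional runs in total.

Now fix $q_0\in Q_X$ and set $A[x]:=B[x+q_0]$ for $x\in Z$. This array is also constant on each class. Call a run of an array on $Z$ exceptional if its letter differs from that of $A$.

The array $x\mapsto T[x+q_0]$ on $Z$ has at most $24dk$ exceptional runs. Changing at most $2k$ cells turns it into the restriction of $P$ to $Z$, and each change adds at most two exceptional runs. So $P$ has at most $(24d+4)k$ exceptional runs on $Z$.

**Splitting the distance.** Represent each letter $c$ by its own standard basis vector $\mathbf e_c$. Define
$$E[x]:=\mathbf e_{P[x]}-\mathbf e_{A[x]}\ \text{ for }x\in Z,\qquad F[y]:=\mathbf e_{T[y]}-\mathbf e_{B[y]}\ \text{ for }y\in Y.$$
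For arrays $D$ on $Z$ and $D'$ on $Y$, let $\operatorname{eq}_q(D,D')$ be the number of cells $x\in Z$ with $D[x]=D'[x+q]$. Expanding the dot products gives, for every $q\in Q_X$,
$$|Z|-h_Z(q)=\operatorname{eq}_q(P,B)+\operatorname{eq}_q(A,T)-\operatorname{eq}_q(A,B)+\sum_{x\in Z}E[x]\cdot F[x+q].\tag{2}$$

**The three background terms.** Group the cells of $Z$ by their class and their letter in $P$. Group the cells of $Y$ by their class and their letter in $T$. Build a range counting structure for every group, and record $|C\cap Z|$ for every class $C$ that meets $Z$. This takes time $\tilde O(V)$.

Consider $q\in Q_X$ and a class $C$ that meets $Z$. Then $C+q$ is a class that meets $Y$. Let $a$ be the letter of $A$ on $C$, and let $a'$ be the letter of $B$ on $C+q$. The contributions of $C$ to the three terms are, respectively:

- the number of cells of $C\cap Z$ where $P$ has letter $a'$;
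- the number of cells of $C+q$ in the box $Z+q$ where $T$ has letter $a$;
- $|C\cap Z|$ if $a=a'$, and zero otherwise.

Each value takes time $\tilde O(1)$ to find. By Lemma 3.8(2), only $O(V/|Q_X|)$ classes meet $Z$. The total time over all $q\in Q_X$ is thus $\tilde O(V)$.

**The exceptional term.** We take differences as in the treatment of run-length encoded strings in [CFP+16, GU18].

The map $\iota:=\iota_s$ from Appendix A is injective on $X$, on $Y$, and on $Z$. Define vector-valued sequences by $e[\iota(x)]:=E[x]$ and $f[\iota(y)]:=F[y]$, with zeros elsewhere. Set
$$w(u):=\sum_je[j]\cdot f[j+u].$$
Since $Z+q\subseteq Y$, the last term of (2) equals $w(\iota(q))$.

Let $p:=|\iota(\varphi_1)|$. As $\varphi_1$ is a non-zero difference of cells of $X$, we have $1\le p=O(V)$. Every run becomes an arithmetic progression with difference $p$. Define
$$e'[j]:=e[j]-e[j-p],\qquad f'[j]:=f[j]-f[j-p].$$

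The sequence $e$ vanishes outside the exceptional runs. An exceptional run with letter $c$ and background letter $c'$ contributes $\mathbf e_c-\mathbf e_{c'}$ to $e'$ at its first position. It contributes $\mathbf e_{c'}-\mathbf e_c$ at its last position plus $p$, and nothing elsewhere.

Distinct runs have distinct first positions and distinct last positions. Hence, $e'$ is a signed sum of four partial strings, with undefined positions read as zero. Each has length $O(V)$ and sparsity $O(\min(k,V))$. The same holds for $f'$.

Consequently, $16$ instances of Match Counting give all values of
$$w'(u):=\sum_je'[j]\cdot f'[j+u]=2w(u)-w(u-p)-w(u+p).$$
The function $w$ vanishes outside a known interval of length $O(V)$. We recover it from left to right, in time $O(V)$, using
$$w(u+p)=2w(u)-w(u-p)-w'(u).$$
Equation (2) then yields $h_Z(q)$ for every $q\in Q_X$. ∎

### B.4 Combining the Pieces

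*Proof of Main Theorem 1.* Partition the set of all shifts into boxes whose sides are at most $\lceil m_i/2\rceil$. At most $\prod_i(2n_i/m_i)=O(N/M)$ boxes are needed. For each box, restrict the text to the union of the corresponding windows. After a translation, this block satisfies the assumption of Section 3.

Within a block, compute the candidates by Lemma 3.1 and the tasks by Lemma 3.5. Solve each task by Lemmas 3.10 and 3.3. By Lemma 3.5(1), summing the values $h_Z(q)$ gives $h(q)$ for every candidate. All other shifts have distance greater than $k$.

The tasks have $\tilde O(1)$ different volumes $V\le M$, and those of volume $V$ take the time given in (1). For the first term of (1), we have
$$(M/V)^{1-1/d}\cdot V=M^{1-1/d}V^{1/d}\le M.$$
For the second term, $d\ge2$ gives
$$M^{1-1/d}\cdot V^{1/d-1/2}\min(k,V)\le M^{1-1/d}\cdot\min(k,V)^{1/2+1/d}\le M^{1-1/d}k^{1/2+1/d}.$$
One block therefore takes time $\tilde O(M+M^{1-1/d}k^{1/2+1/d})$. Multiplying by $O(N/M)$ gives the claimed bound. Every step is deterministic. ∎

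*Proof of Corollary 1.1.* A string is a two-dimensional array with one row, which proves one direction.

Conversely, assume the stated bound for strings. Consider an instance of Match Counting with length $V$ and sparsity $K\ge1$. Fill all undefined positions with a new letter. Use the first string as the pattern. Use the second string, padded on both sides with $V$ copies of the new letter, as the text. Every shift has distance at most $\min(2K,V)$, so the assumed algorithm finds all distances in time $\tilde O(V+V^{1-\alpha}K^{2\alpha})$.

At a given offset, the number of matches is the number of aligned pairs with at least one originally defined position, minus the distance. Prefix sums and one correlation give the former number for all offsets.

We use this procedure in place of Lemma 3.3. For $d=2$, the tasks of volume $V$ in one block then take time
$$\tilde O\Big((M/V)^{1/2}\big(V+V^{1-\alpha}k^{2\alpha}\big)\Big)\le\tilde O\big(M+M^{1-\alpha}k^{2\alpha}\big),$$
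because $V\le M$ and $\alpha\le1/2$. Summing over all volumes and blocks completes the proof. ∎
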